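\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\newcommand{\Ab}{\overline A}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title{Semistable Reduction for Principal Bundles\\
(by a maximum principle)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
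\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve over an algebraically closed field
$k$ of characteristic $p$, and let $H$ be a semisimple group over $k$.

For $p=0$ the moduli space of semistable principal $H$-bundles on $X$ was
constructed by Ramanathan (\cite{Ra}). Other proofs of its projectivity
are due to Faltings and to Balaji and Seshadri (\cite{Fa}, \cite{BS}). For
$p>0$, Balaji and Parameswaran (\cite{BP}) constructed the space from a
faithful representation $H\subset G=SL(V)$ of low height. Their main
result is the semistable reduction theorem, which makes the space
projective. They prove it for $p>\psi_G(W)$, where $W$ is a $G$-module
containing $G/H$ as a closed orbit and $\psi_G(W)$ is its separable index.

Our object is to give a short proof of that theorem. The characteristic
plays no part in the argument, so both $W$ and the bound on $p$ drop out.
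Let $A\supset k$ be a complete discrete valuation ring with residue field
$k$ and quotient field $K$.

\medskip\noindent
{\bf Theorem \ref{ssred}} ({\em Semistable reduction}) Let $p$ be
arbitrary and let $P_K$ be a semistable $H$-bundle on $X_K$. For some
finite extension $L/K$, the bundle $P_L$ extends to a semistable
$H$-bundle on $X_B$, where $B$ is the integral closure of $A$ in $L$.

\medskip
The parameter scheme used in the proof also yields the existence theorem
of \cite[\S4]{BP}, and we obtain:

\medskip\noindent
{\bf Corollary \ref{proj}} If $H\subset G$ is of low height, the moduli
scheme $M_X(H)$ is projective and the morphism $M_X(H)\to M_X(G)$ is
finite.

\medskip
These statements are known, and our contribution is the proof. Mehta and
Subramanian (\cite{MS}) obtained projectivity for large $p$ by lifting to
characteristic zero. G\'omez, Langer, Schmitt and Sols (\cite{GLSS})
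constructed the moduli space for all $p$, and proved semistable reduction
by invariant theory under restrictions on $p$. Heinloth (\cite{He1})
adapted Langton's algorithm (\cite{La}) to principal bundles, and the
remaining primes are covered by his addendum \cite{He2} (cf.\ \cite{Fr}).
Alper, Halpern-Leistner and Heinloth (\cite[Theorem 6.5]{AHH}) extended
the algorithm to stacks with a $\Theta$-stratification.

A proof on Langton's pattern modifies the closed fibre repeatedly, and has
to show that it becomes less unstable. In \cite{He1} this takes the
canonical reduction, the Harder--Narasimhan stratification, an optimal
choice of cocycle, and a deformation argument which for exceptional groups
relies on known cases of Behrend's conjecture. We need none of these. Nor
does our proof of Theorem \ref{ssred} use Langton's theorem, moduli
spaces, or the semistability of any associated vector bundle.

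We choose the right extension in a single step. Fix a large integer $m$.
An extension $P$ of $P_L$ gives a lattice $H^0(X_B,P(V)(m))$ in
$H^0(X_L,P_L(V)(m))$. {\em Among the extensions, over all $L$, whose
closed fibre lies in a fixed bounded family, take one whose lattice has
the largest volume.} Riemann--Roch shows two things:
\begin{enumerate}
\item if the closed fibre is not semistable, the volume can be increased;
\item if the closed fibre is semistable, it cannot.
\end{enumerate}
By (1), an extension of largest volume is semistable. The difficulty is to
show that there is one, since the ramification of $L$ is unbounded. For
this we apply (2) over a different base, namely to the {\em constant}
family defined by $P_K$ over $\Kb[[s]]$. This shows that the determinant
which measures the volume is integral over the coordinates of a parameter
scheme. The maximum principle then gives the required extension.

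The idea of recognising a semistable model by an extremal property is an
old one in invariant theory (cf.\ Burnol \cite{Bu}, Koll\'ar \cite{Ko}).
Hein (\cite[\S3.3]{Hn}) used invariant functions in this way to shorten
Langton's proof for sheaves. The closest work we know is that of Stern and
Wewers (\cite[\S5]{SW}). They prove semistable reduction for stable
hypersurfaces by minimising over all finite extensions, using a maximum
principle and polyhedral geometry. The other ideas we have borrowed are
credited where they occur.

After fixing notation in \S2, we choose the bounded family in \S3 and
parametrise it in \S4. Statements (1) and (2) are proved in \S5 and the
maximum principle in \S6. They are put together in \S7.

\section{Notations and Conventions}

{\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\begin{enumerate}
\item The curve $X$ is connected of genus $g$, and $\co(1)$ is a line
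bundle of degree one on it. The group $H$ is a connected semisimple closed
subgroup of $G=SL(V)$, and $n=\dim V$.

\item We write $t$ for a uniformiser of $A$, $v$ for the valuation of an
algebraic closure $\Kb$ with $v(t)=1$, and $\Ab$ for its valuation ring.
For $L\subset\Kb$ finite over $K$, the integral closure of $A$ in $L$ is
$B=L\cap\Ab$, a complete discrete valuation ring with residue field $k$.
The letter $\kappa$ denotes an algebraically closed field containing $k$.

\item Principal bundles are locally trivial in the \'etale topology, and
$P(Y)$ is the bundle associated to $P$ with fibre $Y$. A {\em frame} of
$P$ is a local section. For a bundle on $X_R$, with $R$ a discrete
valuation ring, the subscript $0$ denotes the closed fibre.

\item Fix a maximal torus and a Borel subgroup $T\subset\bB\subset H$. The
roots of $\bB$ are the positive ones, their sum is $2\rho$, and
$\omega_\alpha$ is the fundamental weight of a simple root $\alpha$. Fix
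also a basis $\epsilon_1,\dots,\epsilon_n$ of $V$ of weights
$\chi_1,\dots,\chi_n$. A frame $e$ of $P$ then gives a local basis
$e_1,\dots,e_n$ of $P(V)$.

\item Let $\sigma$ be a reduction of an $H$-bundle $P$ on $X_\kappa$ to a
parabolic subgroup $Q\supset\bB$, and $P_\sigma$ the resulting $Q$-bundle.
We write $d_\sigma(\chi)$ for the degree of the line bundle associated to
$P_\sigma$ by a character $\chi$ of $Q$, and extend $d_\sigma$ linearly
over $\mathbb Q$. The bundle $P$ is {\em semistable} if
$d_\sigma(\chi)\le0$ for all such $\sigma$ and all dominant $\chi$. Over
any other base, semistability is required of the geometric fibres.
\end{enumerate}}

We shall use the following classical facts.

\begin{itemize}
\item[(F1)] An $H$-bundle on $X_\kappa$ has a frame at the generic point
(\cite[Theorem 1.9]{St}, \cite[8.6]{BoS}).

\item[(F2)] ({\em Cartan decomposition}) For a field $F\supset k$, every
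double coset of $H(F[[s]])$ in $H(F((s)))$ contains $\lambda(s)^{-1}$ for
some dominant cocharacter $\lambda$ of $T$ (\cite[4.4.3]{BT}).

\item[(F3)] The variety $GL(V)/H$ is affine (\cite{Ri}), and is therefore
a closed orbit in some $GL(V)$-module. Recall that an $H$-bundle is the
same as a vector bundle $E$ of rank $n$ with a section of $E(GL(V)/H)$.

\item[(F4)] ({\em Curve selection}) Let $Y\to Z$ be a morphism of schemes
of finite type over $\kappa$, and let $z\in Z(\kappa)$ lie in the closure
of the image. Then the image of some $\kappa((s))$-point of $Y$ extends to
a $\kappa[[s]]$-point of $Z$ centred at $z$.
\end{itemize}

\section{Flags and bounded bundles}

In this section we find a bounded family of bundles within which every
non-semistable member can be degenerated along a destabilising reduction.

Let $\lambda$ be a dominant cocharacter of $T$. Put
$\lambda_i=\langle\chi_i,\lambda\rangle$, and let $V^j$ be the span of the
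$\epsilon_i$ with $\lambda_i\ge j$. The elements of $H$ preserving all the
$V^j$ form a parabolic subgroup $Q_\lambda\supset\bB$. Taking the block
diagonal part of a matrix,
\[
\pi_\lambda(q)=\lim_{s\to0}\lambda(s)\,q\,\lambda(s)^{-1},
\]
projects $Q_\lambda$ onto its Levi subgroup.

\begin{definition}
A {\em flag} on an $H$-bundle $P$ on $X_\kappa$ is a pair
$(\lambda,\sigma)$, with $\lambda$ dominant and $\sigma$ a reduction of
$P$ to $Q_\lambda$. It defines subbundles $E^j=P_\sigma(V^j)$ of $E=P(V)$,
and its {\em degree} is
\[
\deg(\lambda,\sigma)=\sum_{j\in\mathbb Z}\deg E^j .
\]
The sum is finite because $\deg E=0$. We denote by $\gr P$ the $H$-bundle
induced from $P_\sigma$ by $\pi_\lambda:Q_\lambda\to H$. Thus
$(\gr P)(V)=\bigoplus E^j/E^{j+1}$.
\end{definition}

Since $\sum\chi_i=0$, we have
$\deg(\lambda,\sigma)=d_\sigma(\chi_\lambda)$, where
$\chi_\lambda=\sum\lambda_i\chi_i$. The form
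$(\lambda,\mu)=\sum\lambda_i\mu_i$ on cocharacters is positive definite
and invariant under the Weyl group. So for every root $\alpha$,
\begin{equation}\label{form}
\langle\chi_\lambda,\alpha^\vee\rangle=(\lambda,\alpha^\vee)
=\tfrac12(\alpha^\vee,\alpha^\vee)\,\langle\alpha,\lambda\rangle .
\end{equation}
For each simple root $\alpha$, fix a cocharacter $\lambda_\alpha$ which
pairs positively with $\alpha$ and trivially with the other simple roots.
A reduction $\tau$ to $\bB$ induces a flag $\tau_\alpha$ with cocharacter
$\lambda_\alpha$. By (\ref{form}), {\em the degree of $\tau_\alpha$ is a
positive multiple of $d_\tau(\omega_\alpha)$}.

\begin{lemma}\label{flags}
For an $H$-bundle $P$ on $X_\kappa$ the following are equivalent:
\begin{itemize}
\item[(a)] $P$ is not semistable;
\item[(b)] $d_\tau(\omega_\gamma)>0$ for some reduction $\tau$ to $\bB$
and some simple root $\gamma$;
\item[(c)] $P$ has a flag of positive degree.
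\end{itemize}
\end{lemma}

\begin{proof}
We have just seen that (b) implies (c). Also (c) implies (a), since
$\chi_\lambda$ is dominant by (\ref{form}). Suppose that
$d_\sigma(\chi)>0$ for a reduction $\sigma$ to $Q$ and a dominant $\chi$.
By (F1) and the Zariski local triviality of $H/\bB\to H/Q$, the section
$\sigma$ lifts to a rational section $\tau$ of $P/\bB$, which is regular
by properness. As $\chi$ is a non-negative combination of fundamental
weights, (b) follows.
\end{proof}

\begin{definition}
A vector bundle $E$ on $X_S$ is {\em $m$-bounded} if, on each fibre over
$S$, the bundle $E(m)$ is globally generated and has $H^1=0$. An
$H$-bundle $P$ is $m$-bounded if $P(V)$ is.
\end{definition}

This is an open condition on $S$. Over a discrete valuation ring it can
therefore be checked on the closed fibre.

\begin{proposition}\label{bounded}
There is an $m_0$ with the following property. If $m\ge m_0$ and $P$ is an
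$m$-bounded $H$-bundle on $X$ which is not semistable, then $P$ has a flag
of positive degree for which $\gr P$ is $m$-bounded.
\end{proposition}

\begin{proof}
The argument comes from Harder's reduction theory (\cite{Ha}). Fix
$\gamma$ as in Lemma \ref{flags}(b). Among the reductions $\tau$ to $\bB$
with $d_\tau(\omega_\gamma)>0$, choose one with $d_\tau(2\rho)$ maximal.
This is possible because $d_\tau(2\rho)$ is the degree of the subbundle
$P_\tau(\Lie\bB)$ of $P(\Lie H)$. We claim that
\[
d_\tau(\alpha)\ge-2g\quad\text{for every simple root }\alpha .
\]
Let $M\supset\bB$ be the parabolic subgroup whose only negative root is
$-\alpha$. A section $\tau'$ of the ruled surface $P_\tau(M/\bB)$ is a
reduction of $P$ to $\bB$, and its self-intersection is
$-d_{\tau'}(\alpha)$. Write the surface as the bundle of lines in a rank
two bundle of degree $2g-1$ or $2g$. By Riemann--Roch this bundle has a
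non-zero section, hence a line subbundle of degree $\ge0$. This gives a
$\tau'$ with $d_{\tau'}(\alpha)\ge-2g$. Now $d_{\tau'}$ and $d_\tau$ agree
on the characters of $M$, so
$d_{\tau'}-d_\tau=c\,\langle\,\cdot\,,\alpha^\vee\rangle$ for some $c$. If
$c>0$, then $d_{\tau'}(\omega_\gamma)>0$ and
$d_{\tau'}(2\rho)>d_\tau(2\rho)$, against the choice of $\tau$. So
$c\le0$, which proves the claim.

Let $\ell$ be such that each positive root is a sum of at most $\ell$
simple roots. There are two cases.

{\em Suppose that $d_\tau(\alpha)\le2g\ell$ for all simple $\alpha$.} The
simple roots span the rational characters of $T$, so
$|d_\tau(\chi_i)|\le C$ for a constant $C$ depending only on $H$, $V$ and
$g$. Take the flag $\tau_\gamma$, which has positive degree. Then
$(\gr P)(V)$ is a successive extension of line bundles of degrees
$d_\tau(\chi_i)$. It is $m$-bounded once $m\ge m_0:=C+2g$.

{\em Suppose that $d_\tau(\alpha)>2g\ell$ for some simple $\alpha$.} Take
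the flag $\tau_\alpha$, and let $\mathbf U$ be the unipotent radical of
$Q_{\lambda_\alpha}$. Every root $\beta$ of $\mathbf U$ involves $\alpha$,
so $d_\tau(\beta)>2g$ by the claim. The sum of these roots is a positive
multiple of $\omega_\alpha$, so the flag has positive degree. The local
reductions of the $Q_{\lambda_\alpha}$-bundle to the Levi subgroup form a
torsor under the group scheme $P_\tau(\mathbf U)$. This group scheme has a
filtration by normal subgroups whose quotients are line bundles of degrees
$d_\tau(\beta)$. These have $H^1=0$, so the torsor is trivial. Hence
$\gr P\simeq P$, which is $m$-bounded.
\end{proof}

\section{The parameter scheme and the moduli space}

Let $m\ge m_0$. If $P$ is an $m$-bounded $H$-bundle on $X_S$, with $S$
noetherian, let $\Lambda(P)$ be the direct image of $P(V)(m)$ on $S$. It
is locally free of rank
\[
N=n(m+1-g),
\]
and its formation commutes with base change. The next construction is
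standard (cf.\ \cite{Ra}).

\begin{lemma}\label{param}
The functor of isomorphism classes of pairs $(P,y)$, where $P$ is an
$m$-bounded $H$-bundle on $X_S$ and $y$ is a basis of $\Lambda(P)$, is
represented by a scheme $U$ of finite type over $k$.
\end{lemma}

\begin{proof}
The same functor for vector bundles of rank $n$ and degree $0$ is
represented by an open subscheme $\cR$ of a Quot scheme of
$\co(-m)^{\oplus N}$. Let $E$ be the universal bundle. We have to
represent the sections of $E(GL(V)/H)$ along the fibres of
$X\times\cR\to\cR$. By (F3), $E(GL(V)/H)$ is closed in a vector bundle.
The sections of that vector bundle are represented by a scheme affine and
of finite type over $\cR$ (\cite[III, 7.7.6]{EGA}). Since $X$ is
projective, those which factor through a given closed subscheme form a
closed subscheme $U$.
\end{proof}

Note that $U\to\cR$ is affine. This gives the existence theorem of
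\cite{BP}, which is not needed for Theorem \ref{ssred}. Recall that $V$ is
of {\em low height} if $\sum_{\alpha>0}\langle\chi_i,\alpha^\vee\rangle<p$
for all $i$. Ilangovan, Mehta and Parameswaran proved that $P(V)$ is then
semistable whenever $P$ is (\cite[Theorem 3.1]{IMP}).

\begin{theorem}\label{moduli}
If $V$ is of low height, semistable $H$-bundles on $X$ have a
quasi-projective coarse moduli scheme $M_X(H)$, affine over $M_X(G)$.
\end{theorem}

\begin{proof}
For $m$ large, all semistable vector bundles of rank $n$ and degree $0$
are $m$-bounded. They form an open set $\cR^{ss}\subset\cR$ with a
projective good quotient $M$ by $GL(N)$ (\cite[Chapter 5]{Ne}). By the
theorem just quoted and Lemma \ref{flags}, $P$ is semistable if and only
if $P(V)$ is. So the semistable locus $U^{ss}$ is the inverse image of
$\cR^{ss}$, and is affine over it. Taking invariants over the affine open
subsets of $M$ gives a good quotient $M_X(H)$ of $U^{ss}$, affine and of
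finite type over $M$ (Ramanathan's lemma, cf.\ \cite[Proposition
3.12]{Ne}).

For any semistable family $P$, bases of $\Lambda(P)$ exist locally and are
unique up to $GL(N)$. Hence $M_X(H)$ corepresents the moduli functor.
Finally, the affine morphism $M_X(H)\to M$ factors through the separated
scheme $M_X(G)$, so $M_X(H)\to M_X(G)$ is affine.
\end{proof}

\section{Extensions and their lattices}

We first check that extensions exist, by the argument of
\cite[Theorem 6.13]{CS}, and then compare their lattices of sections.

\begin{lemma}\label{exist}
For any $H$-bundle $P_K$ on $X_K$, there is a finite extension $L/K$ such
that $P_L$ extends to an $H$-bundle on $X_B$.
\end{lemma}

\begin{proof}
By (F1) for $\kappa=\Kb$, there is an $L$ such that $P_L$ is trivial
outside a finite set $\Delta\subset X_L$. Glue $P_L$ to the trivial bundle
on $X_B-\overline\Delta$. This gives an $H$-bundle outside finitely many
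closed points of the regular surface $X_B$. Its vector bundle extends to a
reflexive, hence locally free, sheaf $E$ on $X_B$. Its section of
$E(GL(V)/H)$ extends as well, because $X_B$ is normal and $GL(V)/H$ is
affine.
\end{proof}

Now let $R=\kappa[[s]]$, and let $P$ and $P'$ be $m$-bounded $H$-bundles
on $X_R$ whose generic fibres are identified. Then $\Lambda=\Lambda(P)$
and $\Lambda'=\Lambda(P')$ are lattices in the same vector space. Choose a
linear map $\theta$ with $\theta\Lambda=\Lambda'$, and put
\[
[P:P']=\ord_s\det\theta .
\]
This number is negative when $\Lambda'$ has the larger volume. Write
$E=P(V)$ and $E'=P'(V)$, and let $F^j$ be the image of $E\cap s^jE'$ in
$E_0=E/sE$.

\begin{lemma}\label{index}
We have $[P:P']=-\sum_{j\in\mathbb Z}\deg F^j$.
\end{lemma}

\begin{proof}
Choose $a\ge0$ with $s^aE'\subset E$ and $s^aE\subset E'$. Then $F^j=0$
for $j>a$, and $F^j=E_0$ for $j\le-a$. The sheaf $\cT=E/s^aE'$ is killed
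by $s^{2a}$, and
\[
s^i\cT/s^{i+1}\cT\simeq E_0/F^{a-i}\qquad(0\le i<2a).
\]
The ranks of these sheaves add up to the length of $\cT$ at the generic
point of $X_\kappa$. This length is $an$, since $\det E=\det E'$ (recall
that $H\subset SL(V)$). By Riemann--Roch, the Euler characteristic of
$\cT(m)$ is therefore $aN-\sum\deg F^j$. On the other hand, $E(m)$ and
$E'(m)$ have $H^1=0$. So the same Euler characteristic is the length of
$\Lambda/s^a\Lambda'$, which is $aN+[P:P']$.
\end{proof}

\begin{proposition}\label{max}
If $P_0$ is semistable, then $[P:P']\ge0$.
\end{proposition}

\begin{proof}
The completed local ring of $X_R$ at the generic point of $X_\kappa$ is
$\kappa(X)[[s]]$. By (F1) and Hensel's lemma, $P$ and $P'$ have frames $e$
and $e'$ over it. By (F2) we may take $e'=e\lambda(s)^{-1}$ with $\lambda$
dominant, so that $e'_i=s^{-\lambda_i}e_i$. At the generic point, $F^j$ is
then spanned by the $e_i$ with $\lambda_i\ge j$.

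Modulo $s$, the frame $e$ gives a rational, hence regular, section
$\sigma$ of $P_0/Q_\lambda$. The subbundle $E_0^j$ defined by the flag
$(\lambda,\sigma)$ agrees with $F^j$ generically, so it is the saturation
of $F^j$. Thus $\sum\deg F^j\le\deg(\lambda,\sigma)\le0$ by Lemma
\ref{flags}, and Lemma \ref{index} applies.
\end{proof}

\begin{proposition}\label{improve}
Let $m\ge m_0$, and let $P$ be an $m$-bounded $H$-bundle on $X_B$ with
$P_0$ not semistable. Then there are a finite extension $R=k[[s]]$ of $B$
and an $m$-bounded $H$-bundle $P'$ on $X_R$, with the same generic fibre
as $P_R$, such that $[P_R:P']<0$.
\end{proposition}

\begin{proof}
Let $(\lambda,\sigma)$ be a flag on $P_0$ as in Proposition \ref{bounded}.
Fix $r>\max(\lambda_i-\lambda_j)$, and let $R=B[s]$, where $s^r$ is a
uniformiser of $B$.

Since $P$ is smooth over $X_B$, frames of $(P_0)_\sigma$ lift \'etale
locally to frames of $P$. So there is an \'etale covering of $X_B$
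carrying frames $e_\mu$ of $P$ which lie in $(P_0)_\sigma$ on the closed
fibre. Write $e_\nu=e_\mu h_{\mu\nu}$. The $(i,j)$ entry of $h_{\mu\nu}$
is divisible by $s^r$ whenever $\lambda_i<\lambda_j$.

On the generic fibre of $X_R$, the frames $e'_\mu=e_\mu\lambda(s)^{-1}$
have transition matrices
\[
h'_{\mu\nu}=\lambda(s)\,h_{\mu\nu}\,\lambda(s)^{-1}.
\]
Conjugation multiplies the $(i,j)$ entry by $s^{\lambda_i-\lambda_j}$. By
the choice of $r$, the matrix $h'_{\mu\nu}$ is regular along the closed
fibre, and its restriction there is $\pi_\lambda(h_{\mu\nu}\bmod s)$. It
takes values in $H$, which is closed in $\mathrm{End}(V)$. This cocycle
defines an $H$-bundle $P'$ on $X_R$ with the same generic fibre as $P_R$
and with $P'_0=\gr P_0$. In particular $P'$ is $m$-bounded.

The relation $e'_{\mu,i}=s^{-\lambda_i}e_{\mu,i}$ holds on every member of
the covering, so now $F^j=E_0^j$ everywhere. By Lemma \ref{index},
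$[P_R:P']=-\deg(\lambda,\sigma)<0$.
\end{proof}

\begin{remark}
The use of (F2) to compare two extensions is familiar from proofs of
separatedness (cf.\ \cite[\S2]{He3}). Conjugation of a cocycle is the
modification used in \cite{He1}. There the cocycle and the exponent must
be optimal, so that the closed fibre improves. Here any adapted cocycle
and any large $r$ will do: the closed fibre stays non-semistable, and only
the volume improves.
\end{remark}

\section{A maximum principle}

The next statement is a variant of the maximum modulus principle of
non-archimedean analysis, written additively. We give an algebraic proof.

\begin{proposition}\label{principle}
Let $U$ be a scheme of finite type over $k$, and $Y$ a normal integral
scheme of finite type over $K$. Let $\phi:Y\to U$ be a $k$-morphism and
$f$ an invertible function on $Y$. Assume:
\begin{itemize}
\item[$(*)$] if $y\in Y(\Kb((s)))$ and $\phi(y)$ extends to $\Kb[[s]]$,
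then $f(y)\in\Kb[[s]]$.
\end{itemize}
Let $\Omega$ be the set of $y\in Y(\Kb)$ such that $\phi(y)$ extends to
$\Ab$. If $\Omega$ is not empty, then $v(f(y))$ attains a minimum on
$\Omega$.
\end{proposition}

\begin{proof}
Cover $U$ by finitely many affine open sets. Each $\Ab$-point of $U$ lies
in one of them, so it is enough to treat each open set and its inverse
image in $Y$ separately. After a closed embedding we may then assume that
$U=\bA^r$ and $\phi=(\phi_1,\dots,\phi_r)$.

{\em Integrality.} Let $Z$ be the reduced closure of the image of
$(\phi,f):Y\to\bA^r_K\times\bP^1_K$. By $(*)$ and (F4), applied over
$\Kb$, it does not meet $\bA^r_K\times\{\infty\}$. So $Z=\Spec K[\phi,f]$
is both affine and proper over $\bA^r_K$, and $f$ is integral over
$K[\phi]$. Multiplying $f$ by a power of $t$, we may assume it integral
over $A[\phi]$.

Let $D$ be the normalisation of $A[\phi,f]$. It is a finitely generated
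$A$-algebra because $A$ is excellent (\cite[IV, 7.8.3]{EGA}). As $Y$ is
normal, there is a dominant morphism $\psi:Y\to S=\Spec D$. As $D$ is
integral over $A[\phi]$, a point $y\in Y(\Kb)$ lies in $\Omega$ exactly
when $\psi(y)$ extends to $\Ab$. In particular the closed fibre of $S$ is
not empty.

{\em The lower bound.} The components of the closed fibre are finitely
many prime divisors of $S$. Let $\Gamma$ be one for which
$\ord_\Gamma(f)/\ord_\Gamma(t)$ is least, and put
\[
a=\ord_\Gamma(f),\qquad b=\ord_\Gamma(t)>0,\qquad u=f^b/t^a .
\]
The function $u$ has no pole along any prime divisor of the normal scheme
$S$, so $u\in D$. Hence $v(f(y))\ge a/b$ for all $y\in\Omega$.

{\em The bound is attained.} By Chevalley's theorem, $\psi(Y)$ contains a
dense open subset $O$ of $S_K$. Remove from $S$ the zeros of $u$ and the
closure of $S_K-O$, and call the remaining open set $S'$. Neither of the
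sets removed contains $\Gamma$. Indeed $\ord_\Gamma(u)=0$, and the only
irreducible closed set which contains $\Gamma$ and meets $S_K$ is $S$
itself.

Thus $S'$ is faithfully flat and of finite type over the complete ring
$A$, and so it has an $\Ab$-point (\cite[IV, 17.16.2]{EGA}). The
corresponding $\Kb$-point lies in $O$, so it is $\psi(y)$ for some
$y\in Y(\Kb)$. Then $y\in\Omega$ and $u(y)$ is a unit of $\Ab$, that is,
$v(f(y))=a/b$.
\end{proof}

\section{Semistable reduction theorem}

\begin{theorem}\label{ssred}
({\em Semistable reduction}) Let $p$ be arbitrary and let $P_K$ be a
semistable $H$-bundle on $X_K$. For some finite extension $L/K$, the
bundle $P_L$ extends to a semistable $H$-bundle on $X_B$, where $B$ is the
integral closure of $A$ in $L$.
\end{theorem}

\begin{proof}
By Lemma \ref{exist} we may assume that $P_K$ extends to $X_A$. Fix
$m\ge m_0$ so large that this extension is $m$-bounded, and let $U$ be the
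scheme of Lemma \ref{param}. Let $Y$ be the $K$-variety of bases of the
vector space $\Lambda(P_K)$. The choice of one basis $y_0$ identifies $Y$
with $GL(N)_K$. Put
\[
\phi(y)=(P_K,y)\in U,\qquad f(y)=\det y .
\]
Let $R\supset k$ be a discrete valuation ring with quotient field
$F\supset K$, and let $y\in Y(F)$. By the definition of $U$, the point
$\phi(y)$ extends to $R$ if and only if $y$ is a basis of $\Lambda(P')$
for some $m$-bounded extension $P'$ of $P_F$ to $X_R$. Taking $R=A$, we
see that $\Omega$ is not empty.

To check $(*)$, take $R=\Kb[[s]]$, and let $y$ and $P'$ be as above. The
constant family $P_K\otimes_KR$ is another $m$-bounded extension of $P_F$.
Its lattice has basis $y_0$, and its closed fibre $P_{\Kb}$ is semistable.
So by Proposition \ref{max},
\[
\ord_s\det y=[P_K\otimes_KR:P']\ge0 .
\]

Proposition \ref{principle} now gives a point $y\in\Omega$ with
$v(\det y)$ minimal. It is defined over a finite extension $L$, and
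$\phi(y)$ extends to $B=L\cap\Ab$. So $y$ is a basis of $\Lambda(P)$ for
an $m$-bounded extension $P$ of $P_L$ to $X_B$. If $P_0$ were not
semistable, Proposition \ref{improve} would give an $m$-bounded extension
$P'$ over a finite extension $R$ of $B$ with $[P_R:P']<0$. A basis $y'$ of
$\Lambda(P')$ would be a point of $\Omega$ with $v(\det y')<v(\det y)$.
This is impossible, so $P_0$ is semistable.
\end{proof}

\begin{corollary}\label{proj}
If $H\subset G$ is of low height, the moduli scheme $M_X(H)$ is projective
and the morphism $M_X(H)\to M_X(G)$ is finite.
\end{corollary}

\begin{proof}
By Theorem \ref{moduli}, $M_X(H)$ is open and dense in a projective scheme
$\overline M$, and $U^{ss}\to\overline M$ is dominant. Let
$z\in\overline M(k)$. By (F4) there is a semistable bundle over $K=k((t))$
whose moduli point specialises to $z$. By Theorem \ref{ssred} this point
extends, after a finite extension, to a $B$-point of $M_X(H)$. As
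$\overline M$ is separated, $z\in M_X(H)$. Hence $M_X(H)=\overline M$. The
morphism to $M_X(G)$ is then proper and affine, so it is finite.
\end{proof}

\end{document}
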